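# Global observability of networks of Rössler systems from a single sensor

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask how many sensors are needed to determine the state of a network of $N$ Rössler systems coupled through the variable $y$. The best placement known to us measures $N$ variables at $N/2$ or more nodes. We prove that one variable at one arbitrary node is enough, for every connected undirected or strongly connected directed network and almost all node parameters. Finitely many derivatives of this signal separate all states of $\mathbb R^{3N}$, with no singular observability manifold. For arbitrary parameters, a rank test on the $N\times N$ coupling matrix guarantees the same property on every compact invariant set without equilibria. For identical nodes the test is also necessary, as soon as the set contains a synchronous state.

> **A signal recorded at one node of a network is influenced by all the other nodes, but nonlinearities can make different states look alike. For Rössler networks, avoiding this ambiguity was thought to require sensors on half of the nodes. We show that a single sensor typically suffices. The proof continues the signal to complex times and follows it many times around a singularity. There the network becomes nearly linear, and a linear test decides the question.**

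## I. Introduction

A system is observable when its state can be deduced from its measurements. For linear systems this is decided by a rank test [1,2]. For nonlinear systems the rank depends on the state [3]. It may drop on a singular manifold, and even a full rank does not prevent two distant states from producing the same signal.

Several results suggest that few sensors should be needed. Takens' theorem requires only one generic measurement function [4]. Joly studied observation from one cell for generic vector fields on a given graph [5]. Angulo, Aparicio and Moog characterized the sensors that give local observability almost everywhere for generic nonlinearities [6], and Berry and Sauer considered generic weights [7]. These results do not provide observability at every state for prescribed equations and sensors.

Sendiña-Nadal and Letellier addressed that problem for Rössler networks [8,9]. They pair the nodes and reconstruct each pair from one of its members, which takes $N$ variables at no fewer than $N/2$ nodes. From computations on small motifs, they inferred that one node cannot give global observability of three, and that $N/2$ is a lower bound (Proposition 3 and Corollary 2 of Ref. [9]). The same pairing underlies a recent network control scheme [10].

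Those computations use reconstructed vectors with exactly as many components as the state. Here we show that the bound disappears when more derivatives are allowed. The number of measured variables then falls from $N$ to one for almost all node parameters, and for identical nodes we obtain an exact criterion.

Our tool is the logarithmic psi-series at a complex-time singularity, well known for the Lorenz system [11–13]. Levine and Tabor resummed such series [12], and Filipuk and Halburd classified singularities reached along paths of finite length for other equations [14]. We know of no earlier application of these ideas to observability.

Section II sets out the problem. Section III treats dyads and triads and states the results for larger networks. Section IV proves the rank criterion. Section V proves the single-sensor result and gives an observer, and Section VI concludes.

## II. Background

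### A. Problem formulation

We consider the network of Ref. [9],

$$
\dot x_i=-y_i-z_i,\qquad
\dot y_i=x_i+a_iy_i+\rho\sum_lA_{il}(y_l-y_i),\qquad
\dot z_i=b+z_i(x_i-c).
$$

The parameters are real and known. Throughout, $N\ge2$, $b\ne0$, $\rho>0$, $A_{il}\ge0$, and the graph is strongly connected. Let $L$ be its Laplacian and $M=\operatorname{diag}(a_i)-\rho L$. Renaming $x_i-c$ as $x_i$, we get

$$
\dot x=-y-z,\qquad \dot y=x+c+My,\qquad \dot z=b+xz, \tag{1}
$$

where products of vectors are componentwise. The state is $X=(x,y,z)$. The output is $s=Hy$ for a real matrix $H$, which typically selects the sensor nodes. We write $|\cdot|$ for the maximum norm and $C$ for positive constants.

### B. Global and linear observability

Let $\Phi_n(X)=(s,\dot s,\dots,s^{(n)})$, a polynomial map whose Jacobian is the observability matrix. Apply Hilbert's basis theorem to the components of $\Phi_n(X)-\Phi_n(\tilde X)$ and to the $3N\times3N$ minors of $D\Phi_n$. It gives a finite $n$ beyond which further derivatives separate no new states and restore full rank nowhere. We fix such an $n$.

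**Definition 1.** A state $X$ is *observable* if $\operatorname{rank}D\Phi_n(X)=3N$ and no other state of $\mathbb R^{3N}$ has the same image under $\Phi_n$. The network is *globally observable on* $\Omega$ if every state of $\Omega$ is observable.

Since (1) is quadratic, the difference $\delta=X-\tilde X$ of two solutions satisfies

$$
\delta\dot x=-\delta y-\delta z,\qquad
\delta\dot y=\delta x+M\delta y,\qquad
\delta\dot z=\bar x\,\delta z+\bar z\,\delta x, \tag{2}
$$

where $(\bar x,\bar y,\bar z)=(X+\tilde X)/2$. For $X=\tilde X$, this is the variational equation.

We call a pair $(X,\tilde X)\in\mathbb C^{6N}$ *hidden* if its members produce the same output and (2) has a nonzero solution with $H\delta y\equiv0$. A real state is unobservable exactly when it belongs to a real hidden pair.

The set $\mathcal H$ of hidden pairs is invariant under the complex-time flow, by analytic continuation. It is also algebraic. Indeed, the derivatives of $H\delta y$ are linear in $\delta$ with coefficients polynomial in $(X,\tilde X)$, so the second condition is the vanishing of minors.

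Our linear test is Kalman's condition

$$
\operatorname{rank}\,[H;\,HM;\,\dots;\,HM^{N-1}]=N. \tag{K}
$$

Equivalently, no eigenvector of $M$ lies in $\ker H$ [2]. Under (K), the linear network

$$
\dot\xi=-\eta,\qquad \dot\eta=\xi+M\eta \tag{3}
$$

is observable from $H\eta$. Indeed, its eigenvalues $\lambda$ are nonzero, and its eigenvectors satisfy $\eta\neq0$ and $M\eta=(\lambda+1/\lambda)\eta$.

## III. Observability of coupled Rössler systems

### A. Dyads and triads

For a bidirectional dyad measured through $y_1$, the determinant in (K) is $\rho$. For a chain of three nodes it is $\rho^3$ when an end is measured, and $\rho^2(a_1-a_3)$ when the center is measured.

Condition (K) cannot cover equilibria for all parameters. Take the dyad with $b=2$, $c=4$, $\rho=2/9$ and $a=(-13/6,\,8/3)$. System (1) has the equilibrium $x=(1,-2)$, $y=-z=(2,-1)$. There,

$$\delta x=(-2,-4),\qquad \delta y=(0,9),\qquad \delta z=(4,-1)$$

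is an eigenvector with eigenvalue $2$, invisible from $y_1$. Our first result says that such exceptions are confined to non-oscillating motions.

### B. Larger networks

**Proposition 1.** *Assume (K). Every unobservable state lies on a trajectory whose components are finite sums of terms $t^me^{\lambda t}$, with constant coefficients and real $\lambda$. In particular, the network is globally observable on every compact invariant set that contains no equilibrium.*

Here an invariant set is a union of complete trajectories. The motion may be periodic or chaotic, synchronous or not.

**Corollary 1.** *Let the nodes be identical. Let $\Omega$ be a compact invariant set containing a synchronous state and no equilibrium. The network is globally observable on $\Omega$ if and only if no eigenvector of $L$ lies in $\ker H$.*

*Proof.* The matrices $M$ and $L$ have the same eigenvectors, so Proposition 1 gives sufficiency. Conversely, let $v\in\ker H$ be an eigenvector. Along a synchronous trajectory, the perturbations with $\delta x,\delta y,\delta z$ proportional to $v$ form an invariant subspace of (2), as in Ref. [15]. Their output is zero, so the rank is deficient. ∎

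If an eigenvector vanishes at a node and at all of its neighbors but one, it vanishes at that one too. This is the zero forcing rule [16]. Hence (K) holds for **all** $a_i$ and $\rho>0$ when $y$ is measured at one end of a chain, at two adjacent nodes of a ring, or at the $\sqrt N$ nodes on one side of a square lattice.

In the other direction, $N/2$ sensors can be too few. For identical nodes, Corollary 1 and the eigenvalue multiplicities show that a star needs at least $N-2$ sensors, and a complete graph at least $N-1$. A generic parameter mismatch, however small, removes every obstruction.

**Proposition 2.** *Fix $A$, $\rho$, $b$ and $c$. For all $(a_1,\dots,a_N)$ outside a proper algebraic subset of $\mathbb R^N$, and for every node $i$, the network is globally observable on the whole of $\mathbb R^{3N}$ from the single variable $y_i$.*

## IV. Observability from complex-time singularities

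We prove Proposition 1 by showing that the trajectory of a hidden pair has no singularity. Time and states are now complex. With

$$E=z+\tfrac12(x^2+y^2),\qquad q=E+y-\tfrac12y^2,$$

system (1) becomes

$$
\dot x=\tfrac12x^2-q,\qquad \dot y=x+c+My,\qquad \dot E=b+y(c+My). \tag{4}
$$

Lemmas 1–3 use no hypothesis on $M$. They therefore apply to a pair $(X,\tilde X)$, regarded as a network of $2N$ nodes.

### A. Reaching a singularity

Put $Q=1+|x|+|y|$. Along any path, $Q$ grows at a rate of at most $CQ+|z|$ per unit length. The next proof uses a rescaling argument in the manner of Zalcman [17].

**Lemma 1.** *There is a constant $K$ with the following property. A solution with $|z|>KQ$ at some time can be continued along a path of finite length on which $z$ is unbounded and $z=O(\sigma^{-2})$, where $\sigma$ is the remaining length.*

*Proof.* We claim that the following holds for a sufficiently large integer $m$. If $Z=|z(t_0)|\ge16m^4$ and $Q(t_0)\le Z/m$, there is a segment from $t_0$, of length at most $mZ^{-1/2}$, on which $|z|\le4Z$ and at whose end $|z|=4Z$ and $Q\le4Z/m$.

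On a disk about $t_0$ of radius at most $mZ^{-1/2}$ where $|z|\le4Z$, Gronwall's inequality gives

$$Q\le(Z/m+4mZ^{1/2})e^{C/m}\le4Z/m.$$

If the claim fails, the solution is therefore holomorphic, with $|z|<4Z$, on the whole disk of radius $mZ^{-1/2}$. Suppose this happens for a sequence $m\to\infty$. Choose $i$ with $|z_i(t_0)|=Z$, and use the time $Z^{1/2}(t-t_0)$.

By the theorems of Montel and Liouville, a subsequence of $\zeta=z_i/Z$ converges locally uniformly to a constant of modulus one. Hence $Z^{-1/2}x_i=(\zeta'-bZ^{-3/2})/\zeta$ tends to zero, and so does its derivative. But that derivative is $-y_i/Z-\zeta$, whose modulus tends to one. This proves the claim.

Take $K=16m^4$ and iterate. The segments have lengths at most $2^{-l}mZ^{-1/2}$ for $l=0,1,\dots$, and $|z|\le16m^2/\sigma^2$ along them. ∎

### B. Psi-series

Let $t_*$ be the end of this path. Put $\tau=t-t_*$ and $\ell=\ell_0-2\log\tau$, with $\ell_0\in\mathbb C$.

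**Lemma 2.** *Let $\Pi$ be a coordinate projection and $F(\ell,w)$ a polynomial of degree at most $\mu$ in $\ell$, with $\mu\ge1$. For each $w_0\in\ker\Pi$, the equation*

$$\dot w=-\frac2\tau\Pi w+F(\ell,w) \tag{5}$$

*has a unique formal solution $w_0+\sum_{m\ge1}\tau^mw_m(\ell)$ with polynomial coefficients. These polynomials do not depend on $\ell_0$. The series converges when $|\tau|(1+|\ell|)^\mu$ is small, and $w-w_0$ is then of that order.*

*Proof.* The recursion is

$$(m+2\Pi-2\partial_\ell)w_m=[\tau^m]\,\tau F(\ell,w),$$

and the operator on the left is invertible on polynomials. Consider series $\sum w_{ml}\tau^m\ell^l$ with $l\le\mu m$, with the submultiplicative norm $\sum|w_{ml}|\epsilon^m(4\mu)^l$.

On polynomials of degree at most $\mu m$, the operator $2\partial_\ell$ has norm at most $m/2$. The inverse in the recursion thus has norm at most $2$. On bounded sets, the map $w\mapsto\tau F$ has size and Lipschitz constant $O(\epsilon)$. The contraction principle applies for small $\epsilon$. ∎

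**Lemma 3.** *Take $\ell_0=0$ on the path of Lemma 1. There is a nonempty set $J$ of nodes, with indicator vector $\chi$, such that*

$$x=-\frac{2\chi}{\tau}+p,\qquad y=\ell\chi+h, \tag{6}$$

*and $w=(p,h,E)$ is a series as in Lemma 2, with $\Pi$ the projection on $(p_j)_{j\in J}$. Along the path, $|\ell|\to\infty$ and $\ell=O(\log(1/|\tau|))$.*

*Proof.* Gronwall's inequality gives first $x=O(1/\sigma)$ and then $y=O(|\log\sigma|)$. By (4), $E$ converges and $q=O(\log^2\sigma)$.

The function $\psi_i=\exp(-\frac12\int x_i)$ solves $\ddot\psi_i=\frac12q_i\psi_i$. The coefficient is integrable, so $(\psi_i,\dot\psi_i)$ has a nonzero limit. Let $J=\{j:\psi_j\to0\}$. Outside $J$, the variable $x_i=-2\dot\psi_i/\psi_i$ converges, and hence so do $y_i$ and $z_i$. Since $z$ is unbounded, $J$ is nonempty.

For $j\in J$, normalize $\dot\psi_j\to1$. Then

$$\dot\psi_j=1+O(\sigma^2\log^2\sigma),\qquad \psi_j=\tau+O(\sigma^3\log^2\sigma).$$

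The bound $x_j=O(1/\sigma)$ now forces $\sigma=O(|\tau|)$. This gives the assertions on $\ell$ and shows that $p_j\to0$. Moreover,

$$\dot p=-\frac{2\chi}\tau p+\tfrac12p^2-q,\qquad \dot h=p+c+My.$$

Thus $w$ solves an equation of the form (5) and tends to some $w_0\in\ker\Pi$. Both $w$ and the series with this constant term satisfy

$$w(\tau)=w_0+\int_0^\tau(\tau'/\tau)^{2\Pi}F(\ell,w)\,d\tau'$$

along the path. The kernel is bounded and the Lipschitz constant of $F$ is integrable, so they coincide. ∎

For perturbations we use $\delta E=\delta z+\bar x\,\delta x+\bar y\,\delta y$. With a forcing $f$ added to its $y$ equation, system (2) for an unknown $r$ reads

$$
\begin{aligned}
\dot r^x&=-r^y-r^z=\bar x r^x+(\bar y-1)r^y-r^E, &\quad \dot r^y&=r^x+Mr^y+f,\\
\dot r^z&=\bar x r^z+\bar z r^x, & \dot r^E&=(c+M\bar y)r^y+\bar y(Mr^y+f).
\end{aligned}\tag{7}
$$

**Lemma 4.** *Every solution of the variational equation along (6) has the form $\delta=\theta\dot X+r$. Here $\theta\in\mathbb C^N$ is supported on $J$ and multiplies each node separately. The remainder solves (7) with $f=M(\theta\dot y)-\theta(M\dot y)$, and*

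$$(r^x,r^y,r^E)=\bigl(0,\ \beta\ell,\ \beta\ell(\tfrac12\chi\ell+h)\bigr)+\hat r,\qquad \beta=M\theta-\theta(M\chi), \tag{8}$$

*where $\hat r$ is a series as in Lemma 2 with $\hat r^x_j(0)=0$ for $j\in J$.*

*Proof.* Substituting $\delta=\theta\dot X+r$ in (2) gives (7) with this $f$. Since $\dot y=\chi\dot\ell+\dot h$, the difference $f-\beta\dot\ell$ is a polynomial in $(\ell,w)$. The explicit term in (8) absorbs the terms $\beta\dot\ell$ and $y\beta\dot\ell$ of (7). Hence $(w,\hat r)$ solves an equation of the form (5), with $\Pi$ projecting on $(p_j,\hat r_j^x)_{j\in J}$.

Lemma 2 yields solutions $\delta$ that depend linearly on $(\theta,\hat r(0))$. The dependence is injective because $\tau^2\delta x\to2\theta$. There are $|J|+(3N-|J|)=3N$ parameters, so all solutions are obtained. ∎

### C. The linear network as a limit

Each turn around $t_*$ changes $\ell$ by $\pm4\pi i$. Lemma 2 allows any shift, and we take

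$$\ell_0=R\omega,\qquad \omega=e^{\pm i\pi/4},\qquad R\to+\infty.$$

We follow the solution (6) of the $N$-node network for real $\tau\ge\tau_0=R^{-\mu-3}$, where $\mu$ is a degree bound common to all the series above. At $\tau_0$, each series equals its constant term up to $O(R^{-3})$.

In the rest of this section, $j$ denotes a node in $J$ and $k$ a node outside $J$. Let $d_k$ be the length of a shortest directed path from $J$ to $k$, and put $\varepsilon_k=R^{-1/(d_k+2)}$. Let $(\xi,\eta)$ solve (3) with

$$\xi(0)=-\omega^{-1}\chi,\qquad \eta(0)=\omega\chi.$$

**Lemma 5.** *Let $J\ne\emptyset$. There are $T,\gamma>0$ such that, for large $R$, the solution exists on $[\tau_0,T]$ and satisfies there*

$$
\begin{gathered}
y=R\eta+O(\log R),\qquad x_k=R\xi_k+O(\log R),\qquad z_k=O(1),\\
x_j=R\xi_j+O(\tau^{-1}+\log R),\qquad \operatorname{Re}x_j\le-\gamma R,
\end{gathered}
$$

$$\Bigl|\exp\int_{\tau'}^\tau x_k\Bigr|\le Ce^{-(\tau-\tau')/\varepsilon_k}\qquad(\tau'\le\tau). \tag{9}$$

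*On each compact subset of $(0,T]$, every node has $z_i=O(1)$ and $\operatorname{Re}x_i\le-R/C$.*

*Proof.* By (3), $\eta^{(m)}(0)$ equals $\omega M^m\chi$ plus a combination of the vectors $M^l\chi$ with $l<m$. Hence

$$\xi_k=-\omega m_k\frac{\tau^{d_k+1}}{(d_k+1)!}+O(\tau^{d_k+2}),\qquad m_k=(M^{d_k}\chi)_k. \tag{10}$$

The number $m_k$ is a sum of products of weights along shortest paths, so it is positive.

Next put $B=R\omega^{-1}[1-\coth(R\omega^{-1}\tau/2)]$. This function satisfies $B=O(1/\tau)$ and $\dot B=\frac12B^2-R\omega^{-1}B$. Also,

$$\operatorname{Re}(B-R\omega^{-1})=-\frac R{\sqrt2}\,\frac{\sinh v+\sin v}{\cosh v-\cos v},\qquad v=\frac{R\tau}{\sqrt2},$$

and the last fraction has a positive lower bound for $v>0$. We can therefore fix $\gamma$ and $T$ so that, on $(0,T]$,

$$\operatorname{Re}\xi_k\le-\gamma\tau^{d_k+1},\qquad \operatorname{Re}(R\xi_j+B)\le-2\gamma R.$$

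Set $u_j=x_j-R\xi_j-B$ and $\mathcal E=(\xi^2+\eta^2)/2$. Then $\mathcal E(0)=0$ and $\dot{\mathcal E}=\eta(M\eta)$. Define

$$D(\tau)=1+\sup_{[\tau_0,\tau]}\max_{j,k}\bigl\{|y-R\eta|,\ |x_k-R\xi_k|,\ |E_j-R^2\mathcal E_j|/R\bigr\}.$$

Initially $D=O(\log R)$ and $u_j=o(1)$. Consider the maximal subinterval of $[\tau_0,T]$ starting at $\tau_0$ on which $D\le R^{1/(N+2)}$ and $|u_j|\le\gamma R$. There $D\varepsilon_k\to0$, because $d_k\le N-1$. With $v=(\tau-\tau')/\varepsilon_k$,

$$\operatorname{Re}\int_{\tau'}^\tau x_k\le D\varepsilon_kv-\frac{\gamma v^{d_k+2}}{d_k+2}\le C-v.$$

This gives (9), and then $z_k=O(1)$ by (1). For $j\in J$, Eq. (4) gives

$$\dot u_j=(R\xi_j+B+\tfrac12u_j)u_j+\bigl[\tfrac12R^2\xi_j^2-q_j-R\dot\xi_j+R(\xi_j+\omega^{-1})B\bigr].$$

The bracket is $O(RD)$, and the coefficient of $u_j$ has real part at most $-\gamma R$. Thus $u_j=O(D)$. The equations for $y$, $x_k$ and $E_j$ now yield

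$$D(\tau)\le C\log R+C\int_{\tau_0}^\tau\bigl(D(\tau')+1/\tau'\bigr)\,d\tau'.$$

Hence $D$ and $u_j$ are $O(\log R)$, and the maximal interval is all of $[\tau_0,T]$.

Finally, on compact subsets of $(0,T]$ we have $z_j=E_j-\frac12(x_j^2+y_j^2)=O(R^2)$. Integrating $\dot z_j=b+x_jz_j$ from a slightly earlier fixed time improves this to $O(1)$. ∎

### D. Hidden pairs have no singularity

**Lemma 6.** *Under (K), every hidden pair satisfies $|z|\le KQ$, where $z$, $Q$ and $K$ refer to the $2N$ nodes of the pair.*

*Proof.* Suppose not. By Lemmas 1 and 3, $X$ and $\tilde X$ have expansions (6) with sets $J$ and $\tilde J$, not both empty. If $X\ne\tilde X$, put $\delta=X-\tilde X$. Otherwise, let $\delta$ be a nonzero variational solution with zero output.

*Step 1: the output vanishes for every $\ell_0$.* By (6) and (8), $H\delta y$ is a convergent series $\sum_{m\ge-1}\tau^mP_m(\ell)$ with polynomial coefficients. It vanishes along the path. If $P_m$ were its first nonzero coefficient, division by $\tau^m$ would give $P_m(\ell)\to0$ while $|\ell|\to\infty$, which is impossible. All the $P_m$ therefore vanish. So $H\delta y\equiv0$ also for $\ell_0=R\omega$, and this identity extends to $[\tau_0,T]$ by analyticity.

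*Step 2: $J=\tilde J$.* Lemma 5 gives $y/R\to\eta$ and $\tilde y/R\to\tilde\eta$. This remains true, with limit zero, when one of the sets is empty, since that solution is then an ordinary Taylor series independent of $R$. Hence $H(\eta-\tilde\eta)=0$ on a short interval. Observability of (3) gives $\chi=\tilde\chi$.

The midpoint $(\bar x,\bar y,\bar z)$ consequently satisfies the estimates of Lemma 5. We can write $\delta=\theta\dot X+r$ as in (8) in both cases, taking $\theta=0$ and $\hat r=w-\tilde w$ when $X\neq\tilde X$.

*Step 3: the size of $\delta$.* If $\theta=0$, then $\delta y$, $\delta x_k$, $\delta z_k$ and $\delta E_j$ have limits at $\tau=0$, which we mark with a superscript $0$. These limits do not depend on $R$, and they are not all zero, by uniqueness in Lemma 2. Put

$$\nu=|\delta y^0|+\sum_k\bigl(|\delta x_k^0|+\varepsilon_k|\delta z_k^0|\bigr)+\frac1R\sum_j|\delta E_j^0|,$$

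so that $\nu\ge1/(CR)$. If $\theta\ne0$, put $\nu=R$. Define

$$G(\tau)=\sup_{[\tau_0,\tau]}\max_{j,k}\bigl\{|r^y|,\ |r_k^x|,\ |r_j^E|/R\bigr\}.$$

In both cases, (8) gives

$$G(\tau_0)+\varepsilon_k|r^z_k(\tau_0)|=O(\nu),\qquad r^x_j(\tau_0)=o(\nu).$$

Moreover, $\int_{\tau_0}^\tau|f|\le C\tau\nu+o(\nu)$, because $f=0$ when $\theta=0$ and $f=O(R+1/\tau)$ otherwise. Variation of constants in (7) gives

$$r^z_k=r_k^z(\tau_0)\exp\int_{\tau_0}^\tau\bar x_k+O(\varepsilon_kG),\qquad r_j^x=O(G)+o(\nu).$$

Inserting these in the remaining equations and using (9), we obtain $G\le C\nu+C\int G$. Thus $G=O(\nu)$. For each fixed $\tau\in(0,T]$, integration then gives

$$
\begin{aligned}
r^y(\tau)&=r^y(\tau_0)+O(\tau\nu)+o(\nu),\\
r_j^E(\tau)/R&=r_j^E(\tau_0)/R+O(\tau\nu)+o(\nu),\\
r_k^x(\tau)&=r^x_k(\tau_0)-\varepsilon_kI_k\,r^z_k(\tau_0)+O(\tau\nu)+o(\nu).
\end{aligned}\tag{11}
$$

The constants in $O(\tau\nu)$ depend on neither $\tau$ nor $R$. The last line follows from (9), (10) and dominated convergence, with

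$$I_k=\int_0^\infty e^{-\omega m_kv^{d}/d!}\,dv=\Gamma\!\left(1+\tfrac1d\right)\left(\frac{d!}{\omega m_k}\right)^{1/d}\ne0,\qquad d=d_k+2.$$

*Step 4: linear observability makes $\delta$ smaller.* On compact subsets of $(0,T]$, Step 3 and Lemma 5 give $\delta x,\delta y=O(\nu)$ and $\delta z=O(R\nu)$. The last equation of (2) is damped at a rate of order $R$. Integrating it from a slightly earlier fixed time gives $\delta z=O(\nu/R)$.

The functions $(\delta x,\delta y)/\nu$ are therefore locally bounded together with their derivatives. Every limit solves (3) with zero output, and so vanishes by (K). For each fixed $\tau$, it follows that

$$\delta x,\ \delta y=o(\nu),\qquad \delta E=o(R\nu). \tag{12}$$

*Step 5: contradiction.* Let $\theta=0$. Since $\tau$ can be taken arbitrarily small, (11) and (12) give

$$|\delta y^0|+\sum_k|\delta x_k^0-\varepsilon_kI_k\,\delta z_k^0|+\frac1R\sum_j|\delta E_j^0|=o(\nu).$$

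But $\delta x_k^0$ and $\delta z_k^0$ are fixed while $\varepsilon_k\to0$, so they cannot cancel. The left side is at least $\nu/C$ for large $R$, a contradiction.

Let $\theta\neq0$. We have $\delta y=\theta\dot y+r^y$, with $\dot y/R\to\dot\eta$ and $r^y(\tau_0)/R\to\omega\beta$. Then (11) and (12) give $\theta\dot\eta(\tau)+\omega\beta=O(\tau)$. Letting $\tau\to0$,

$$0=\theta(-\omega^{-1}\chi+\omega M\chi)+\omega\bigl(M\theta-\theta(M\chi)\bigr)=\omega M\theta-\omega^{-1}\theta.$$

The vector $\theta$ does not depend on $\omega$. The two choices of $\omega$ give $M\theta=i\theta$ and $M\theta=-i\theta$. Hence $\theta=0$, again a contradiction. ∎

### E. Proof of Proposition 1

The set $\mathcal H$ is invariant, and $|z|\le KQ$ on it. Its trajectories are therefore entire, with $Q(t)\le Q(0)e^{C|t|}$. By Cauchy's estimates, every Lie derivative of every coordinate is a polynomial that is $O(Q)$ on $\mathcal H$.

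On a complex affine algebraic set, the polynomial functions of at most linear growth form a finite-dimensional space. Indeed, by Riemann's extension theorem they extend to sections of the pullback of $\mathcal O(1)$ on the normalized projective closure of each component. Each coordinate thus satisfies a linear differential equation with constant coefficients along the trajectories in $\mathcal H$. It is a finite sum $\sum P_\lambda(t)e^{\lambda t}$ with polynomials $P_\lambda$.

For a real trajectory, the exponents of each coordinate are symmetric under conjugation. Let $\iota(g)\ge0$ be the largest imaginary part of an exponent of $g$. It is additive under products. We have $z_i\not\equiv0$ because $b\ne0$, and

$$x_iz_i=\dot z_i-b. \tag{13}$$

If $x_i\not\equiv0$, this gives $\iota(x_i)+\iota(z_i)\le\iota(z_i)$. So $x_i$ has only real exponents.

Suppose $\iota(z_i)>0$, and let $\zeta$ collect the terms of $z_i$ whose exponents have this imaginary part. Then $\dot\zeta=x_i\zeta$, so $\zeta$ is a constant multiple of a real function. This is impossible, since its exponents are not symmetric. Hence $z_i$ and $y_i=-\dot x_i-z_i$ also have real exponents. Such a sum is bounded on $\mathbb R$ only if it is constant. ∎

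## V. Network observer with one sensor

### A. Role of the parameter mismatch

Below, $P$ ranges over the diagonal matrices with diagonal entries $P_l\in\{0,1\}$.

**Lemma 7.** *The following properties hold for $a$ outside a proper algebraic set.*

1. *If $\lambda\ne0$, a nonzero solution of $(\lambda+P/\lambda-M)v=0$ has no zero entry.*
2. *At every equilibrium, every eigenvector of the Jacobian has $\delta y_i\ne0$ for all $i$.*
3. *Two distinct equilibria differ in every $y_i$.*
4. *The $a_i$ are not all equal, $\det M\ne0$, and $\det(c+P/c+M)\neq0$ if $c\ne0$.*

*Proof.* Property 4 is clearly generic. By Chevalley's theorem, the set of $a\in\mathbb C^N$ where one of properties 1–3 fails over $\mathbb C$ is constructible. It either lies in a hypersurface or contains the complement of one. To exclude the second case, put $a_l=-b\alpha_l/\epsilon^2$. It suffices to show that, for almost every $\alpha\in(0,\infty)^N$, no property fails along a sequence $\epsilon\to0$. We pass to subsequences freely.

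Each case will lead to vectors $v\to v^0$ and a nonempty set $S$ of nodes such that

$$g_lv_l=\epsilon^2\sum_{m\ne l}M_{lm}v_m,\qquad g_l\to g_l^0\neq0\quad\text{for }l\notin S. \tag{14}$$

By induction, $v_l=O(\epsilon^{2d})$ at all nodes at distance at least $d$ from $S$. For a node $i$ at distance $d$, it follows that

$$\epsilon^{-2d}v_i\longrightarrow\sum v^0_{l_0}\prod_{m=1}^d\frac{M_{l_ml_{m-1}}}{g^0_{l_m}}, \tag{15}$$

where the sum runs over the shortest paths $l_0\to\dots\to l_d=i$ from $S$. Only finitely many functions of $\alpha$ will arise in this way, and we show that none vanishes identically.

*Property 1.* Normalize $v_k=1=|v|$ and take $S=\{k\}$. Here

$$g_l=\epsilon^2(\lambda+P_l/\lambda)+b\alpha_l+o(1),$$

and the equation at node $k$ forces $g_k\to0$. If $|\lambda|\ge1$, then $g_l^0=b(\alpha_l-\alpha_k)$. If $|\lambda|<1$, then $P_k=1$ and $g_l^0=b(\alpha_l-P_l\alpha_k)$.

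In both cases (15) is a rational function of $\alpha$. At $\alpha_k=0$ we have $g_l^0=b\alpha_l$, so all its terms have the same sign. It is therefore not identically zero.

*Property 2.* An equilibrium satisfies $z_l=-y_l$, $x_l=b/y_l$ and $b+y_l(c+My)_l=0$. With $y=\epsilon Y$, the last equation reads

$$b(1-\alpha_lY_l^2)=O(\epsilon|Y|+\epsilon^2|Y|^2).$$

The equation for the largest entry shows that $Y$ is bounded, and then $Y_l^2\to1/\alpha_l$.

Consider an eigenvector with eigenvalue $\lambda$. Its part $v=\delta y$ is nonzero by (2), and we normalize it as before. Eliminating $\delta x_l$ and $\delta z_l$ gives the equation in (14) with

$$g_l=\epsilon^2(\lambda+\varphi_l)+b\alpha_l+o(1),\qquad \varphi_l=\Bigl(\lambda+\frac{z_l}{\lambda-x_l}\Bigr)^{-1},$$

wherever $\varphi_l$ is finite. There are three cases.

- Suppose $|\lambda|\ge1$ and $|\lambda-x_l|\ge1$ for all $l$. Then the $\varphi_l$ are bounded, and $g_l^0=b(\alpha_l-\alpha_k)$.
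- Suppose $|\lambda-x_m|<1$ for some $m$. This index is unique when the $\alpha_l$ are distinct. Since $\lambda=O(1/\epsilon)$, we get $g_l^0=b\alpha_l$ for $l\ne m$, which forces $m=k$.
- Suppose $|\lambda|<1$. Then $\varphi_k$ is finite because $v_k\ne0$, and $\epsilon^2\varphi_l=[\lambda/\epsilon^2+1/(b\alpha_l)+o(1)]^{-1}$. The condition $g_k\to0$ gives $\lambda/\epsilon^2\to-2/(b\alpha_k)$. Hence $g_l^0=2b\alpha_l(\alpha_l-\alpha_k)/(2\alpha_l-\alpha_k)$.

In every case $g_l^0=b\alpha_l$ at $\alpha_k=0$, and we conclude as before.

*Property 3.* For two distinct equilibria, $v=Y-\tilde Y$ satisfies the equation in (14) with $g_l=b/(Y_l\tilde Y_l)+b\alpha_l+o(1)$. Let $S$ be the set of nodes where $Y_l$ and $\tilde Y_l$ have opposite limits. Outside $S$ we have $g_l^0=2b\alpha_l$. If $S$ were empty, (14) would give $v=0$.

On $S$ we have $v_l^0=\pm2\alpha_l^{-1/2}$. Thus (15) is a linear combination of these functions, with coefficients that are not all zero and depend only on the parameters outside $S$. It is not identically zero. ∎

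### B. Proof of Proposition 2

Take $a$ as in Lemma 7. Property 1 with $P=0$, together with $\det M\ne0$, gives (K) for any single $y_i$. By Proposition 1, both members of a real hidden pair are exponential sums with real exponents. We show that any such solution is an equilibrium. Properties 2 and 3 then exclude real hidden pairs.

*Nodes where $x_i$ is not constant.* Comparing degrees in (13) shows that $x_i$ is not a polynomial. Suppose its largest exponent $\lambda$ is positive; the case of a negative exponent is symmetric. The largest exponent of $x_iz_i$ exceeds every exponent of $z_i$, so it must be that of $-b$. The largest exponent of $z_i$ is therefore $-\lambda$.

Let $\kappa_i<0$ be the smallest exponent of $z_i$. Comparing the lowest terms of (13) shows that the smallest exponent of $x_i$ is $0$, with constant coefficient $\kappa_i$. Thus $x_i$ and $z_i$ share no exponent. Moreover, $y_i=-\dot x_i-z_i$ contains the exponents $\pm\lambda$ but not $0$.

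*Nodes where $x_i$ is constant.* Here $-y_i=z_i$ equals $-b/x_i+\zeta_ie^{x_it}$, or $bt+\zeta_i$ if $x_i=0$. So $y_i$ has at most one nonzero exponent.

*Propagation of exponents.* Let $\lambda\neq0$ occur in the solution, and let $(u,v,\zeta)$ be the coefficient of the highest power of $t$ multiplying $e^{\lambda t}$. Then

$$\lambda u=-v-\zeta,\qquad \lambda v=u+Mv,\qquad u_i\zeta_i=0\ \text{ for all } i.$$

Hence $v\ne0$ and $(\lambda+P/\lambda-M)v=0$ for some $P$. By property 1, $\lambda$ occurs in every $y_i$.

If no $x_i$ is constant, the terms with exponent zero in the $y$ equation give $\kappa_i=-c$. Then $-c$ is a nonzero exponent of the solution, contrary to property 4.

Some $x_i$ is therefore constant. At most one nonzero exponent can then occur, and so all the $x_i$ are constant. If such an exponent $\lambda$ occurs, then $x_i=\lambda$ and $\lambda+c+a_ib/\lambda=0$ for all $i$, again contrary to property 4.

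Thus $y$ is affine in $t$. By the $y$ equation its slope lies in $\ker M=\{0\}$, and the solution is an equilibrium. ∎

### C. Reconstruction from a noisy record

The state can be estimated without differentiating the signal. Let $s_X$ be the output generated by the initial state $X$.

**Corollary 2.** *Let the network be globally observable on a compact set $\Omega$, and let the solutions starting in $\Omega$ exist on $[0,T]$, with $T>0$ arbitrary. There is a constant $C$ such that*

$$|X-\tilde X|\le C\,\|s_X-s_{\tilde X}\|_{L^2(0,T)}\qquad(X,\tilde X\in\Omega).$$

*For a record $s_X+e$ with $X\in\Omega$, any least-squares estimate $\hat X\in\Omega$ satisfies $|\hat X-X|\le2C\|e\|_{L^2(0,T)}$.*

*Proof.* Otherwise the ratio of the output distance to the state distance tends to zero along a sequence of distinct pairs. A subsequence converges to two states with the same output, which must coincide. The differences, divided by their initial norms, solve (2). A further subsequence converges to a nonzero variational solution with zero output, contradicting full rank.

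The second assertion follows from $\|s_{\hat X}-s_X\|\le2\|e\|$. ∎

## VI. Conclusion

For almost all node parameters, one variable at any one node determines every state of a strongly connected network of $y$-coupled Rössler systems. This replaces the $N$ variables at $N/2$ or more nodes required by pairing, and it cannot be reduced further. For prescribed parameters, Kalman's test on the coupling matrix suffices on all compact invariant sets without equilibria. For identical nodes it is an exact criterion on those that contain a synchronous state.

The saving in sensors has a cost. The observer of Ref. [9] is explicit and uses at most three derivatives, whereas ours solves a least-squares problem. We give no bound on the number $n$ of derivatives or on the constant in Corollary 2, and we report no simulations. That constant may be very large when nodes are far from the sensor, an effect measured by the condition number of Ref. [18]. How it decreases as sensors are added remains open, as does the case of graphs that are not strongly connected.
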